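# Four monomial matrices and the congruence subgroup problem for $F_2$, $\Phi_2$ and $\Phi_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Asada's theorem that $\operatorname{Aut}(F_2)$ has the congruence subgroup property. In an explicit $4\times4$ monomial representation, an element of the congruence kernel becomes a scalar matrix, and comparing the diagonal entries shows that the element is trivial. We also give short proofs of the theorems of Ben-Ezra and of Ben-Ezra–Lubotzky on free metabelian groups of ranks two and three. The arguments yield a stronger statement in rank three and a better explicit bound for $F_2$.

## 1. Introduction

For a finitely generated group $\Gamma$, put
$$C(\Gamma)=\ker\big(\widehat{\operatorname{Aut}\Gamma}\to\operatorname{Aut}\widehat\Gamma\big),$$
where a hat denotes profinite completion. Let $F_n$ be the free group of rank $n$, let $\Phi_n=F_n/F_n''$, and let $\widehat F_\omega$ be the free profinite group of countably infinite rank. We prove all three main theorems of Ben-Ezra and Lubotzky [BL, Theorems 1.1–1.3], in the following form.

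**Theorem.**

1. $C(F_2)=1$.
2. The natural map $C(\Phi_2)\to C(\mathbb Z^2)$ is an isomorphism. Hence $C(\Phi_2)\cong\widehat F_\omega$.
3. $C(\Phi_3)$ contains a closed subgroup isomorphic to $\widehat F_\omega$, and retracts onto it.

### Previous proofs

Part 1 is due to Asada [A]. Bux, Ershov and Rapinchuk [BER] translated his proof into group theory. There are also geometric proofs by Boggi [Bo], Ellenberg–McReynolds [EM] and Kent [K]. The simplest proof I know is that of [BL]. It computes the action of two automorphisms on a Schreier basis of a subgroup of rank five, finds an invariant quotient on which they become inner, and proves injectivity in three stages. It quotes three results from [BER]: an exactness criterion for completions, the triviality of the centre of $\widehat F_2$, and the description of the centralizer of a commutator in $\widehat F_2$. The last is proved there using relation modules, coprime splitting and two Schreier bases.

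Part 2 is due to Ben-Ezra [BE], and was also obtained by Chen and Deligne [CD]. A shorter proof of $C(\Phi_2)\cong\widehat F_\omega$ is given in [BL]. It quotes the triviality of the centre of $\widehat\Phi_2$ and the theory of normal subgroups of free profinite groups.

The containment in part 3 is due to [BL]. Their proof analyses the finite simple sections of $\operatorname{Aut}\widehat\Phi_3$, using the Magnus embedding, linear groups over finite local rings and the Jordan–Schur theorem.

### What is new

* **Part 1** follows from one elementary lemma on permutations and one explicit representation. The inner and outer parts of an automorphism are handled together. We need no Schreier basis, no invariant quotient and no theorem about the centre of $\widehat F_2$. The centralizer theorem is proved in a few lines.
* **Part 2** is a shortened, self-contained form of the module calculation in [BE, CD]. It needs neither a profinite embedding theorem nor the structure theory of the completed group ring. The statement is not new.
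* **Part 3** is deduced from the rank-two calculation in three short paragraphs, with no analysis of simple sections. The retraction appears to be new.
* **The explicit bound** $144n^4p^{36n^4+1}$ of [BL, Theorem 2.9], where $p\nmid6n$ is prime, is lowered to $16n^45^{13n}$ in Section 5.

Several ideas are borrowed. The automorphisms $a,b$ below are those of [BER]. Up to conventions, the restriction of our representation to $F_2$ is induced from the homomorphism $\pi$ of [BL]. The new step is to extend it to the automorphisms and compare its diagonal entries. Marking a point by branching over it is a device of [DDH, EM]. The map $\nu$ in Section 4 is a dihedral description of a representation of Grunewald and Lubotzky [GL], also used in [BL].

## 2. Set-up

We use two elementary properties of profinite completion. First, $\widehat{\Gamma\rtimes A}=\widehat\Gamma\rtimes\widehat A$ when $\Gamma$ is finitely generated. Second, if $U\le\operatorname{Aut}\Gamma$ contains the kernel of the action on a finite characteristic quotient of $\Gamma$, then $\widehat U$ is an open subgroup of $\widehat{\operatorname{Aut}\Gamma}$ containing $C(\Gamma)$.

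We quote three classical results, all of which are also used in [BL]. The third is not needed for part 1.

* **Nielsen** [MKS, §3.5] **and Bachmuth** [Ba]. For $\Gamma=F_2$ and $\Gamma=\Phi_2$ respectively, the kernel of $\operatorname{Aut}\Gamma\to GL_2(\mathbb Z)$ is $\operatorname{Inn}\Gamma$.
* **Sanov** [S]. The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a group containing the kernel of $GL_2(\mathbb Z)\to GL_2(\mathbb Z/4)$.
* **Mel'nikov** [M]; see also [L]. $C(\mathbb Z^2)\cong\widehat F_\omega$.

Write $F=F_2=\langle x,y\rangle$, $\Phi=\Phi_2$ and $c=xyx^{-1}y^{-1}$. Let $A$ be the free group on $a,b$, and define $F\rtimes A$ by
$$axa^{-1}=x,\qquad aya^{-1}=yx^2,\qquad byb^{-1}=y,\qquad bxb^{-1}=xy^2.\tag{1}$$
Both $a$ and $b$ commute with $c$, and they act on $\mathbb Z^2$ by Sanov's matrices. The same formulas define $\Phi\rtimes A$.

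For $\Gamma=F$ or $\Phi$, let $L(\Gamma)$ be the centralizer of $\widehat\Gamma$ in $\widehat\Gamma\rtimes\widehat A$. It is the preimage of $C(\Gamma)$ under $\widehat\Gamma\rtimes\widehat A\to\widehat{\operatorname{Aut}\Gamma}$. By the first two quoted results, the image of $\Gamma\rtimes A$ in $\operatorname{Aut}\Gamma$ contains every automorphism acting trivially on $(\mathbb Z/4)^2$. Therefore
$$L(\Gamma)\longrightarrow C(\Gamma)\quad\text{is onto.}\tag{2}$$

## 3. The free group

### The centralizer of $c$

Actions are on the left. The symbol $[P]$ is $1$ if the statement $P$ holds, and $0$ otherwise.

**Lemma 1.** *Let $F$ act on a finite set $S$, and suppose that $s$ and $ys$ lie in different cycles of $c$. Let $F$ act on $S\times\mathbb Z/3$ by*
$$x(u,i)=(xu,\ i+[xu=s]),\qquad y(u,i)=(yu,\ i).$$
*If $f\in F$ commutes with $c$ on $S\times\mathbb Z/3$, then $f$ preserves each of those two cycles.*

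*Proof.* The definitions give
$$c(u,i)=(cu,\ i+[cu=s]-[u=ys]).$$
So going once around a cycle of $c$ in $S$ shifts the second coordinate by $+1$ for the cycle of $s$, by $-1$ for the cycle of $ys$, and by $0$ for every other cycle. Since $f$ commutes with $c$ and with $(u,i)\mapsto(u,i+1)$, it sends each cycle to one with the same shift. ∎

**Corollary 2.** *If $f\in\widehat F$ commutes with $c$, then $f=c^k$ for some $k\in\widehat{\mathbb Z}$.*

*Proof.* Let $S$ be any finite quotient of $F$ through which $F\to(\mathbb Z/2)^2$ factors. Then $y\notin\langle c\rangle$ in $S$, so Lemma 1 applies to left multiplication on $S$, with $s=1$. On $S\times\mathbb Z/3$, the element $f$ acts as some element of $F$ does. Hence the image of $f$ in $S$ lies in $\langle c\rangle$. Such quotients are cofinal, so $f$ lies in the closure of $\langle c\rangle$. ∎

### The representation

Consider these monomial matrices with entries in $A$, that is, elements of $A\wr S_4$:
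$$\rho(x)=\begin{pmatrix}0&1&0&0\\a^{-1}&0&0&0\\0&0&0&1\\0&0&a&0\end{pmatrix},\qquad
\rho(y)=\begin{pmatrix}0&0&1&0\\0&0&0&1\\b^{-1}&0&0&0\\0&b&0&0\end{pmatrix},$$
$$\rho(a)=\operatorname{diag}(a,a,1,1),\qquad\rho(b)=\operatorname{diag}(b,1,b,1).$$

They satisfy the relations (1). Clearly $\rho(a)$ commutes with $\rho(x)$. In $2\times2$ blocks, $\rho(x)^2=\operatorname{diag}(a^{-1}I,aI)$ and $\rho(y)=\left(\begin{smallmatrix}0&I\\B&0\end{smallmatrix}\right)$ with $B=\operatorname{diag}(b^{-1},b)$. Thus
$$\rho(a)\rho(y)\rho(a)^{-1}=\begin{pmatrix}0&aI\\Ba^{-1}&0\end{pmatrix}=\rho(y)\rho(x)^2.$$
The other two relations follow by interchanging $x\leftrightarrow y$, $a\leftrightarrow b$ and the indices $2\leftrightarrow3$. So $\rho$ defines a homomorphism on $F\rtimes A$. It extends continuously to $\rho:\widehat F\rtimes\widehat A\to\widehat A\wr S_4$.

The matrices $\rho(xy)$ and $\rho(yx)$ are antidiagonal. From top to bottom, their entries are $(1,a^{-1},b,ab^{-1})$ and $(1,a,b^{-1},ba^{-1})$. Hence
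$$\rho(c)=\operatorname{diag}\big(1,\ a^{-2},\ b^2,\ (ab^{-1})^2\big).$$
If $\delta\in\widehat A$ has image $(m,l)$ in the abelianization $\widehat{\mathbb Z}^2$, and $k\in\widehat{\mathbb Z}$, it follows that
$$\rho(\delta c^k)=\operatorname{diag}\big(\delta,\ a^{m-2k},\ b^{l+2k},\ (ab^{-1})^{2k}\big).\tag{3}$$

### Proof of part 1

Let $g=\delta f\in L(F)$, with $\delta\in\widehat A$ and $f\in\widehat F$. Both $g$ and $\delta$ commute with $c$, so $f=c^k$ by Corollary 2. Thus $\rho(g)$ is the diagonal matrix (3).

This matrix commutes with $\rho(x)$ and $\rho(y)$. Their entries $1$ in positions $(1,2)$, $(3,4)$ and $(1,3)$ force its four diagonal entries to agree:
$$\delta=a^{m-2k}=b^{l+2k}=(ab^{-1})^{2k}.$$
Abelianizing the middle equality gives $m-2k=0$, so $\delta=1$. Then $m=0$, so $k=0$ because $\widehat{\mathbb Z}$ is torsion-free. Hence $g=1$, and (2) gives $C(F_2)=1$. ∎

## 4. The free metabelian groups

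**Lemma 3.** *The group $\widehat\Phi$ has trivial centre. Every continuous automorphism of $\widehat\Phi$ that fixes $c$ and acts trivially on the abelianization $\widehat{\mathbb Z}^2$ is inner.*

*Proof.* The completed group ring of $\widehat{\mathbb Z}^2$ is
$$R=\varprojlim R_m,\qquad R_m=(\mathbb Z/m)[X,Y]/(X^m-1,\,Y^m-1).$$
An element of $R_{m^2}$ killed by $1-X$ is a multiple of $1+X+\dots+X^{m^2-1}$, so it vanishes in $R_m$. Thus $1-X$ is not a zero divisor in $R$. The same argument in one variable shows that $1-Y$ is not a zero divisor in
$$R/(1-X)R=\varprojlim\,(\mathbb Z/m)[Y]/(Y^m-1).$$

The kernel $N$ of $\widehat\Phi\to\widehat{\mathbb Z}^2$ is abelian, and is the closed normal subgroup generated by $c$. So it is a cyclic $R$-module, with $X,Y$ acting as conjugation by $x,y$. Write its elements as $c^r$, with $r\in R$. The assignment
$$x\mapsto\begin{pmatrix}X&0\\0&1\end{pmatrix},\qquad y\mapsto\begin{pmatrix}Y&1\\0&1\end{pmatrix}$$
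defines a homomorphism from $\widehat\Phi$ to the profinite metabelian group of invertible upper triangular matrices over $R$. It sends $c^r$ to $\left(\begin{smallmatrix}1&(X-1)r\\0&1\end{smallmatrix}\right)$. Therefore $r\mapsto c^r$ is an isomorphism $R\to N$.

A central element acts trivially on $N\cong R$, so its image in $\widehat{\mathbb Z}^2\subset R^\times$ is trivial. It therefore equals some $c^r$. Since it commutes with $x$, we have $(1-X)r=0$, so $r=0$.

An automorphism as in the statement has the form $x\mapsto c^rx$, $y\mapsto c^sy$. It sends $c$ to
$$c^rx\cdot c^sy\cdot x^{-1}c^{-r}\cdot y^{-1}c^{-s}=c^{\,1+(1-Y)r-(1-X)s}.$$
Hence $(1-Y)r=(1-X)s$. Reducing modulo $1-X$ gives $r=(1-X)t$ for some $t\in R$. Cancelling $1-X$ then gives $s=(1-Y)t$. So the automorphism is conjugation by $c^t$. ∎

By Sanov's theorem, $C(\mathbb Z^2)$ is the kernel of $\widehat A\to GL_2(\widehat{\mathbb Z})$. Every element of $\widehat A$ fixes $c$. So Lemma 3 says that for each $\delta\in C(\mathbb Z^2)$ there is exactly one $f\in\widehat\Phi$ with $\delta f\in L(\Phi)$. Conversely, if $\delta f\in L(\Phi)$, then $\delta$ acts trivially on $\widehat{\mathbb Z}^2$. Thus projection to $\widehat A$ gives an isomorphism of profinite groups
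$$L(\Phi)\xrightarrow{\ \sim\ }C(\mathbb Z^2).\tag{4}$$

### Proof of part 2

The isomorphism (4) factors as $L(\Phi)\to C(\Phi)\to C(\mathbb Z^2)$. The first map is onto by (2), so both maps are isomorphisms. Mel'nikov's theorem now gives $C(\Phi_2)\cong\widehat F_\omega$. ∎

### Proof of part 3

We show that (4) also factors through $C(\Phi_3)$. Write $\Phi_3=\langle x,y,z\rangle\supset\Phi$, and define $\chi:\Phi_3\to\{\pm1\}$ by $\chi(x)=\chi(y)=1$ and $\chi(z)=-1$. Let $U$ be the stabilizer of $\chi$ in $\operatorname{Aut}\Phi_3$. It contains the kernel of the action on $(\mathbb Z/2)^3$, so
$$C(\Phi_3)\le\widehat U\le\widehat{\operatorname{Aut}\Phi_3}.$$

Let $D$ be the quotient of $\Phi_3$ by the relations $w^2=1$ for all $w$ with $\chi(w)=-1$. In $D$, conjugation by the involution $z$ inverts every element of $\langle x,y\rangle$, so this subgroup is abelian. Conversely, the relations hold in the metabelian group $\mathbb Z^2\rtimes\{\pm1\}$. Hence $D=\mathbb Z^2\rtimes\{\pm1\}$. By construction, $U$ acts on $D$ and preserves $\mathbb Z^2$. This gives a homomorphism $\nu:U\to GL_2(\mathbb Z)$. Elements of $C(\Phi_3)$ act trivially on each finite quotient $(\mathbb Z/m)^2\rtimes\{\pm1\}$, so $\widehat\nu$ maps $C(\Phi_3)$ into $C(\mathbb Z^2)$.

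Extend the conjugation action of $\Phi\rtimes A$ on $\Phi$ to $\Phi_3$ by fixing $z$. This gives a homomorphism $j:\Phi\rtimes A\to U$, and $\nu j$ is the projection onto $A\le GL_2(\mathbb Z)$. Elements of $\widehat j(L(\Phi))$ fix $x,y,z$ in $\widehat\Phi_3$, so they lie in $C(\Phi_3)$. The composite
$$L(\Phi)\xrightarrow{\ \widehat j\ }C(\Phi_3)\xrightarrow{\ \widehat\nu\ }C(\mathbb Z^2)$$
is therefore the isomorphism (4). Thus $\widehat j(L(\Phi))\cong\widehat F_\omega$ is a closed subgroup and a retract of $C(\Phi_3)$. ∎

This completes the proof of the Theorem.

## 5. An explicit form of part 1

Running the argument of Section 3 on finite sets gives an explicit bound. Let $E$ be the image of $F\rtimes A$ in $\operatorname{Aut}F$. This is the group called $\operatorname{Aut}'(F_2)$ in [BL].

**Proposition 4.** *Let $\operatorname{Inn}F\le H\le E$ with $[E:H]=n$. There is an explicit action $\varphi$ of $F$ on $48n+16$ points such that every $\sigma\in\operatorname{Aut}F$ with $\varphi\sigma=\varphi$ lies in $H$. If $H$ is normal in $E$, then $M=\ker\varphi$ satisfies*
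$$[F:M]\le16n^4\,2^{4n}3^{16n}<16n^4\,5^{13n}.$$

The condition $\varphi\sigma=\varphi$ says exactly that $\sigma$ preserves $M$ and acts trivially on $F/M$.

*Proof.* **The action.** The group $A$ acts on $E/H$, which has base point $o=H$. Put $\Omega=(E/H)\times\mathbb Z/2$ and $\omega=(o,0)$. Let $\tau$ be the transposition of $(o,0)$ and $(o,1)$. Let $b$ act on $\Omega$ as $b\times\mathrm{id}$, and let $a$ act as $\tau(a\times\mathrm{id})\tau$. This lifts the action on $E/H$. Every point of $\langle a\rangle\omega$ other than $\omega$ has second coordinate $1$, so
$$\langle a\rangle\omega\cap\langle b\rangle\omega=\{\omega\}.\tag{5}$$

Through $\rho$, the group $F\rtimes A$ acts on $S=\Omega\times\{1,2,3,4\}$: a matrix with entry $h\in A$ in position $(i,j)$ sends $(u,j)$ to $(hu,i)$. Put $s_i=(\omega,i)$. Then $xs_2=s_1=ys_3$, and $c$ preserves each of the four copies of $\Omega$.

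Apply the construction of Lemma 1 at $s_3$. Apply it also at $s_2$ with $x$ and $y$ interchanged, which replaces $c$ by $c^{-1}$. Let $\varphi$ be the action on the disjoint union of these two sets, each of size $24n$, and the quotient group $(\mathbb Z/4)^2$ of $F$.

**The stabilizer.** Suppose $\varphi\sigma=\varphi$. Then $\sigma$ acts trivially on $(\mathbb Z/4)^2$, so it is conjugation by some $g=\delta f$ with $\delta\in A$ and $f\in F$. Since $\sigma^{-1}(c)=f^{-1}cf$, the permutations $\varphi(f)$ and $\varphi(c)$ commute. Lemma 1 gives $fs_i\in\langle c\rangle s_i$ for $i=1,2,3$. By (3),
$$gs_1=(\delta\omega,1),\qquad gs_2\in\langle a\rangle\omega\times\{2\},\qquad gs_3\in\langle b\rangle\omega\times\{3\}.$$

The action of $F$ on $S$ factors through $\varphi$, so $g$ commutes with $x$ and $y$ on $S$. Hence $gs_1=xgs_2=ygs_3$. As $x(u,2)=(u,1)=y(u,3)$ for all $u$, equation (5) gives $\delta\omega=\omega$. So $\delta o=o$, and $\sigma\in H$.

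**The bound.** If $H$ is normal, $A$ acts on $\Omega$ through a group of order at most $n2^n$. The image of an element of $F$ in $(\mathbb Z/4)^2$ determines how it permutes the four copies of $\Omega$. So $F$ acts on $S\sqcup(\mathbb Z/4)^2$ through a group of order at most $16(n2^n)^4$. Each of the two constructions from Lemma 1 multiplies this order by at most $3^{|S|}=3^{8n}$. Finally, $2^43^{16}<5^{13}$. ∎
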